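\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\BBB}{\mathscr{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\title[Spherical spin glasses with arbitrarily many species]{Free energy in spherical spin glasses with arbitrarily many species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

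\begin{abstract}
We prove a finite-volume Crisanti--Sommers formula for multi-species mixed $p$-spin spherical models. With $N$ coordinates divided among a set $\mathscr S$ of species, the error is $O((|\mathscr S|/N)^{1/4})$. The constant depends only on a second moment of the interaction degrees and on the mean square of the external field. Nothing is assumed about convexity or about the sizes of the species. In particular the formula holds whenever there are $o(N)$ species, and we show that this range is sharp. Both bounds come from one adaptive interpolation, whose remainder is controlled by log-concavity. The lower bound is completed by a fixed point argument in place of the cavity method.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a multi-species spin glass, the coordinates are divided into groups, and the strength of an interaction depends on the groups taking part in it. When each group lives on its own sphere, Bates and Sohn \cite{BS1} computed the limiting free energy under three hypotheses:
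\begin{enumerate}
\item[(H1)] the species form a fixed finite set and have positive limiting proportions;
\item[(H2)] the interactions decay exponentially in their degree;
\item[(H3)] the covariance function is convex on the nonnegative orthant.
\end{enumerate}
Chen and Mourrat \cite{CM} recently removed (H3), and Chen, Issa and Mourrat \cite{CIM2} showed that the resulting limit is the Crisanti--Sommers formula.

These theorems hold the species fixed as $N\to\infty$, and they carry no error term. Our main result (Theorem \ref{main}) compares the free energy with the Crisanti--Sommers formula at every finite $N$, with a polynomial error that is uniform in the number and sizes of the species. It needs neither (H1) nor (H3), and it replaces (H2) by a moment condition. As a consequence we determine exactly how many species the formula can accommodate (Corollary \ref{cor_range} and Proposition \ref{sharp}). The proof does not use the earlier formulas.

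\subsection{Definitions}
Let $\SSS$ be a finite set of species, with sizes $N^s\ge1$ summing to $N$. Set
\[
\lambda^s=N^s/N,\qquad \rho=|\SSS|/N.
\]
Thus $1/\rho$ is the average size of a species. Vectors indexed by $\SSS$ are written in boldface, with the species as a superscript. A configuration is $\sigma=(\sigma^s)_{s\in\SSS}$, where $\sigma^s$ is a unit vector in $\R^{N^s}$. We write $\T_N$ for this product of spheres and $\tau_N$ for its uniform probability measure. The overlap vector $\vc R(\sigma,\tilde\sigma)$ has coordinates $R^s=\sigma^s\cdot\tilde\sigma^s$.

Given coefficients $c_{s_1,\dots,s_p}\ge0$ and independent arrays $g_{s_1,\dots,s_p}$ of i.i.d.\ standard Gaussians, define the Hamiltonian
\[
H_N(\sigma)=\sqrt N\sum_{p\ge1}\sum_{s_1,\dots,s_p\in\SSS}\sqrt{c_{s_1,\dots,s_p}}\,\big\langle g_{s_1,\dots,s_p},\sigma^{s_1}\otimes\cdots\otimes\sigma^{s_p}\big\rangle .
\]
Its covariance is $N\xi(\vc R)$, where
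\[
\xi=\sum_{p\ge1}\xi_p,\qquad \xi_p(\vc x)=\sum_{s_1,\dots,s_p\in\SSS}c_{s_1,\dots,s_p}x^{s_1}\cdots x^{s_p}.
\]
We always assume $\xi(\vc1)<\infty$. With external fields $h_s\in\R$, the free energy is
\[
F_N=\frac1N\log\int_{\T_N}e^{\bar H_N(\sigma)}\,\tau_N(\dd\sigma),\qquad
\bar H_N(\sigma)=H_N(\sigma)+\sum_{s\in\SSS}h_s\sqrt{N^s}\sum_{i=1}^{N^s}\sigma_i^s .
\]
After rescaling the spheres, the model of \cite{BS1} is the case $c_{s_1,\dots,s_p}=\beta_p^2\Delta^2_{s_1,\dots,s_p}\lambda^{s_1}\cdots\lambda^{s_p}$. We measure the strength of a model by the single number
\begin{equation}\label{Lambda}
\Lambda=1+\sum_{p\ge1}p^2\xi_p(\vc1)+\sum_{s\in\SSS}\lambda^sh_s^2 .
\end{equation}

\subsection{Main results: the Crisanti--Sommers formula in finite volume}
A \emph{path} is a non-decreasing function $q\colon[0,1]\to[0,1)$. Define
\[
D_q(x)=\int_0^1\big(1-\max\{x,q(z)\}\big)\,\dd z,\qquad
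\II(q)=\frac12\int_0^1\Big(\frac1{D_q(x)}-\frac1{1-x}\Big)\dd x .
\]
The last integrand is nonnegative and vanishes for $x\ge q(1)$. For a family of paths $\vc q=(q^s)_{s\in\SSS}$, the \emph{Crisanti--Sommers functional} is
\[
\BBB(\vc q)=\EE(\vc q)+\sum_{s\in\SSS}\lambda^s\Big(\II(q^s)+\frac{h_s^2}{2}D_{q^s}(0)\Big),\qquad
\EE(\vc q)=\frac12\int_0^1\big(\xi(\vc1)-\xi(\vc q(z))\big)\dd z .
\]
This is the functional of \cite{BS2} in quantile form: an admissible pair $(\zeta,\Phi)$ corresponds to the composition of $\Phi$ with the quantile function of $\zeta$. Let $\BBB_*=\inf_{\vc q}\BBB(\vc q)$. Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line.

\begin{thm}\label{main}
For every model as above,
\[
|\E F_N-\BBB_*|\le C\Lambda^{3/4}\Big(\frac{|\SSS|}{N}\Big)^{1/4}.
\]
\end{thm}

For example, place a sphere in $\R^n$ at each vertex of a finite graph with edge set $E$, and take $\xi(\vc x)=\beta^2|E|^{-1}\sum_{\{s,t\}\in E}x^sx^t$. This $\xi$ is not convex, and $n=1$ gives the Edwards--Anderson model. The error in Theorem \ref{main} is $O_\beta(n^{-1/4})$, whatever the size or geometry of the graph.

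If no rate is wanted, the moment in \eqref{Lambda} can be dropped as well.

\begin{cor}\label{cor_range}
Take one model for each $N$, with all parameters allowed to vary. Assume that $\xi(\vc1)+\sum_s\lambda^sh_s^2$ is bounded, and that $\sum_{p>P}\xi_p(\vc1)\to0$ as $P\to\infty$, uniformly in $N$. If $|\SSS|=o(N)$, then $F_N-\BBB_*\to0$ almost surely.
\end{cor}

The condition $|\SSS|=o(N)$ is necessary in the following sense.

\begin{prop}\label{sharp}
For every $n_0\ge1$ there is $\Lambda_0<\infty$ with the following property. If the species of size at most $n_0$ contain a fraction $\ell>0$ of the coordinates, then some model with these species sizes has $\Lambda=\Lambda_0$ and $\BBB_*-\E F_N\ge\sqrt\ell$.
\end{prop}

Indeed, if $\rho\ge\rho_0$, then at least half of the species have size at most $n_0=2/\rho_0$, and so $\ell\ge\rho_0/2$. Hence, for a given sequence of species sizes, \emph{the formula is valid for all models with bounded $\Lambda$ if and only if $|\SSS|=o(N)$.}

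\begin{remark}
Take $n_0=1$ and let all species but one be singletons. Proposition \ref{sharp} then shows that Theorem \ref{main} is false with any exponent above $1/2$. So the best uniform exponent lies in $[1/4,1/2]$. We have not been able to determine it.
\end{remark}

Next we return to the setting of \cite{BS1}. There $\SSS$, $\beta_p$, $\Delta^2$ and $h_s$ are fixed, and the proportions $\vc\lambda$ converge to some $\vc\lambda_\infty\in(0,1]^\SSS$. Hypothesis (H2) says that the limiting covariance function is finite at $(1+\varepsilon)\vc1$ for some $\varepsilon>0$. Let $\BBB_\infty$ be the value of $\BBB_*$ computed with $\vc\lambda_\infty$.

\begin{cor}\label{cor_fixed}
Under \textup{(H1)} and \textup{(H2)}, there is a constant $C'$, depending on the model, such that for all large $N$,
\[
|\E F_N-\BBB_\infty|\le C'\big(N^{-1/4}+\|\vc\lambda-\vc\lambda_\infty\|_1\big).
\]
\end{cor}

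This gives a rate for the limit in \cite{CM,CIM2}. Under (H3) it gives a rate in the Parisi formula of \cite{BS1}, whose value must equal $\BBB_\infty$.

Finally, the dependence on $\Lambda$ is mild enough to reach zero temperature. Let $\BBB_*(\beta)$ be the value of $\BBB_*$ for the Hamiltonian $\beta\bar H_N$.

\begin{cor}\label{cor_gs}
If $\Lambda<\infty$, then $G=\lim_{\beta\to\infty}\BBB_*(\beta)/\beta$ exists, and
\[
\Big|\frac1N\E\max_{\T_N}\bar H_N-G\Big|\le C\Lambda\rho^{1/6}\log(3/\rho).
\]
\end{cor}

\subsection{Proof sketch}
Guerra's interpolation \cite{Guerra} trades the Hamiltonian for hierarchical Gaussian fields, at a rate $\nabla\xi(\vc q)$ prescribed by a trial path $\vc q$. Its remainder has a sign only when $\xi$ is convex. We let the rate depend also on the mean overlap $\vc r$ of the interpolating system, by averaging $\nabla\xi$ over the segment from $\vc q$ to $\vc r$. The remainder is then the mean of $\xi(\vc R)-\xi(\vc r)$, no matter which $\vc q$ was chosen. It is small as soon as the overlap concentrates at each level of the hierarchy.

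Section \ref{sec_conc} proves this concentration, provided that weak fields are present at all levels. Conditionally on the configuration, the Gaussian variables have a log-concave law. Since rotations act transitively on $\T_N$, this conditioning does not change the law of an invariant observable. The resulting estimate treats one species at a time and does not see the others, which is why the theorem is uniform in $\SSS$.

The interpolation (Section \ref{sec_interp}) therefore gives an approximate \emph{identity} for $\E F_N$, one for each $\vc q$, in terms of a linear model with fields $\vc v(\vc q)$. The linear model is solvable. It shows that $\E F_N$ is at most $\BBB(\vc q)$, up to the error (Section \ref{sec_upper}). Equality holds when $\vc q$ is the overlap path produced by the fields $\vc v(\vc q)$, and Brouwer's theorem supplies such a $\vc q$ (Section \ref{sec_lower}).

\subsection{Related works}
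The single-species formula was predicted by Crisanti and Sommers \cite{CS} and proved by Talagrand \cite{Tal} and W.-K.~Chen \cite{WKC}. The convex multi-species case is treated in \cite{BS1,BS2}. Non-convex models were approached by Mourrat \cite{Mourrat} through an enriched free energy and its Hamilton--Jacobi equation. This program has now identified the limit for Ising species \cite{CIM1,BM}, spherical species \cite{CM}, and vector spins \cite{CHI,HBC}. Our enriched model is a discrete form of Mourrat's, and our interpolation can be read as the method of characteristics for his equation. Interpolation paths defined by a differential equation were used in inference by Barbier and Macris \cite{BaM}.

The closest quantitative results concern discrete spins. Aronow and Lopatto \cite{AL} proved quantitative Parisi formulas for the Sherrington--Kirkpatrick model, using the Brascamp--Lieb inequality. Building on their argument, Ho \cite{Ho} compared systems of different sizes to obtain the rate $N^{-1/4}$ for non-convex vector models with a finitely supported spin distribution. His constant depends on that distribution and on the spin dimension, and his argument does not identify the limit. The strategy of Section \ref{sec_conc} is due to these two papers: thermal fluctuations are bounded by a Hessian, and conditional means by log-concavity and symmetry. Our task there is to prove an estimate for spheres with absolute constants.

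The comparison of spherical and Gaussian spins in Section \ref{sec_linear} goes back to \cite{Tal}. Lemma \ref{duality} is a discrete form of the duality between the Parisi and Crisanti--Sommers functionals; see \cite{Tal,CIM2}. The graph example above is in the spirit of the Kac limit of Franz and Toninelli \cite{FT}.

\section{Properties of the Crisanti--Sommers functional}

This section reduces Theorem \ref{main} to a special case, and then records how $\BBB$ behaves on step functions.

\subsection{Reductions}
Deleting the terms of degree $p>P$ lowers $\E F_N$ (by Jensen's inequality) and $\BBB_*$ (by inspection), each by an amount in
\begin{equation}\label{trunc}
\Big[0,\ \frac12\sum_{p>P}\xi_p(\vc1)\Big].
\end{equation}
So we may assume that $\xi$ is a polynomial.

Next replace the external field by $\sum_sh_s\sqrt{N^s}\,z^s\cdot\sigma^s$, with independent standard Gaussian vectors $z^s$. This adds $\sum_s\lambda^sh_s^2x^s$ to $\xi$, and changes neither $\BBB$ nor $\Lambda$. The law of $H_N$ is invariant under rotations of each sphere, so conditionally on $z^s$ we may rotate it to the direction $(1,\dots,1)$. Since $\E(|z^s|-\sqrt{N^s})^2\le2$, the change in $\E F_N$ is at most
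\[
\frac1N\sum_s|h_s|\sqrt{2N^s}\le\sqrt{2\Lambda\rho}\le\sqrt2\,\Lambda^{3/4}\rho^{1/4}.
\]
So we may assume that $h_s=0$ for all $s$.

These two assumptions are in force through Section \ref{sec_lower}. Define
\[
k=\lfloor(\Lambda/\rho)^{1/4}\rfloor,\qquad K=k^2,\qquad m_j=j/K\quad(0\le j\le K).
\]
Both $\E F_N$ and $\BBB_*$ lie in $[0,\Lambda/2]$, which proves the theorem if $k=1$. We assume $k\ge2$, and our goal is the bound $|\E F_N-\BBB_*|\le C\Lambda/k$. We will use the inequality
\begin{equation}\label{rho_k}
|\SSS|\le N\Lambda/k^4
\end{equation}
and the weights
\begin{equation}\label{weights}
w^s=\lambda^s+\partial_s\xi(\vc1)+\sum_{t\in\SSS}\partial_s\partial_t\xi(\vc1),\qquad\text{which satisfy}\quad\sum_sw^s=\Lambda .
\end{equation}

\subsection{Step paths}
Let $\QQ$ be the compact convex set of sequences $0=q_0\le q_1\le\dots\le q_{K-1}\le1$. We identify $q\in\QQ$ with the function equal to $q_j$ on $[m_j,m_{j+1})$ and to $q_{K-1}$ at $1$. It is a path when $q_{K-1}<1$. Write $D_j=D_q(q_j)$ and
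\[
T_j(q)=1-\frac1K\sum_{i=j}^{K-1}q_i\in[0,1],\qquad v\cdot T(q)=\sum_{j=1}^{K-1}v_jT_j(q).
\]
The function $D_q$ has slope $-m_j$ on $(q_{j-1},q_j)$. Therefore
\begin{equation}\label{D_rec}
D_{K-1}=1-q_{K-1},\qquad D_{j-1}-D_j=m_j(q_j-q_{j-1}),\qquad T_j=D_{j-1}+m_jq_{j-1},
\end{equation}
and if $q_{K-1}<1$, then
\begin{equation}\label{I_step}
2\II(q)=\sum_{j=1}^{K-1}\frac1{m_j}\log\frac{D_{j-1}}{D_j}+\log D_{K-1}.
\end{equation}

\begin{lemma}\label{discretize}
For any family of paths $\vc q'$, there is $\vc q\in\QQ^\SSS$ such that $q^s_{K-1}\le1-1/K$ for all $s$, and $\BBB(\vc q)\le\BBB(\vc q')+\Lambda/K$.
\end{lemma}

\begin{proof}
Set $\vc q_j=(1-1/K)\vc q'(m_j)$ for $j\ge1$. Each coordinate of $\vc q$ lies below that of $\vc q'$, at $L^1$ distance at most $2/K$. Lowering a path raises $D_q$ and so lowers $\II$. Meanwhile $\EE$ increases by at most $K^{-1}\sum_s\partial_s\xi(\vc1)$.
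\end{proof}

For $n\ge1$, $v\in[0,\infty)^{K-1}$ and $b_0>0$, define
\begin{equation}\label{A_def}
\begin{gathered}
b_j=b_0+\sum_{i=1}^jm_iv_i,\qquad J_n(b)=\frac12\Big(b-n-n\log\frac bn\Big),\\
A_n(v,b_0)=\sum_{j=1}^{K-1}\frac n{2m_j}\log\frac{b_j}{b_{j-1}}+J_n(b_{K-1}).
\end{gathered}
\end{equation}

\begin{lemma}\label{duality}
Let $q\in\QQ$ with $q_{K-1}<1$, and take $b_0=n/D_0$. Then
\[
A_n(v,b_0)\le n\II(q)+\tfrac12v\cdot T(q),
\]
with equality if $b_jD_j=n$ for every $j$.
\end{lemma}

\begin{proof}
Let $y_j=b_jD_j/n$, so that $y_0=1$, and let $\alpha_j=1/m_j-1/m_{j+1}>0$. Sums below are over $j\le K-1$. By \eqref{I_step} and summation by parts,
\[
2A_n(v,b_0)=2n\II(q)+n\sum_{j\ge1}\alpha_j\log y_j+b_{K-1}-n .
\]
Now use $\log y_j\le y_j-1$, which is an equality when $y_j=1$. Since $\sum_{j\ge1}\alpha_j=K-1$, this gives
\[
2A_n(v,b_0)\le2n\II(q)+b_{K-1}+\sum_{j\ge1}\alpha_jb_jD_j-nK .
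\]
By \eqref{D_rec} we have $\alpha_jD_j=T_j/m_j-T_{j+1}/m_{j+1}$, where $T_K=1$. Hence $1+\sum_{j\ge i}\alpha_jD_j=T_i/m_i$. Inserting the definition of $b_j$, we find
\[
b_{K-1}+\sum_{j\ge1}\alpha_jb_jD_j=Kb_0T_1+v\cdot T(q).
\]
Finally, $b_0T_1=b_0D_0=n$.
\end{proof}

\section{Concentration of overlaps}\label{sec_conc}

We now add hierarchical fields to the Hamiltonian and show that they make each overlap nearly a function of the level. The main statement is Proposition \ref{conc}.

\subsection{Enriching the Hamiltonian}
For $1\le j\le K-1$, let $z_j=(z_j^s)_{s\in\SSS}$ be independent standard Gaussian vectors with $z_j^s\in\R^{N^s}$. Let $g$ collect the finitely many Gaussians defining $H_N$. Arrange all variables into $K$ independent levels:
\[
\omega_1=(g,z_1),\qquad\omega_j=z_j\quad(2\le j\le K-1),\qquad\omega_K=\sigma\sim\tau_N .
\]
Given $t\ge0$ and variances $\vc v=(v_j^s)$, define
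\begin{equation}\label{recursion}
X_K=\sqrt{t/N}\,H_N(\sigma)+\sum_{s\in\SSS}\sum_{j=1}^{K-1}\sqrt{v_j^s}\,z_j^s\cdot\sigma^s,\qquad
X_{j-1}=\frac1{m_j}\log\E_je^{m_jX_j},
\end{equation}
where $\E_j$ integrates $\omega_j$ only. The enriched free energy is the number $\Psi(t,\vc v)=X_0$.

Let $Q$ be the probability measure whose density, with respect to the law of $(\omega_1,\dots,\omega_K)$, is
\begin{equation}\label{density}
\prod_{j=1}^Ke^{m_j(X_j-X_{j-1})}=\exp\Big(X_K-\frac1K\sum_{j=0}^{K-1}X_j\Big).
\end{equation}
We also write $Q$ for its expectation, and $Q_j$ for conditional expectation given $\omega_1,\dots,\omega_j$. Under $Q_{j-1}$, the variable $\omega_j$ has density $e^{m_j(X_j-X_{j-1})}$ with respect to its original law. Let $Q^{(j)}$ be the law of two copies of $Q$ which share $\omega_1,\dots,\omega_j$ and are conditionally independent afterwards. Under $Q^{(j)}$, we denote by $\vc R$ the overlap of the two configurations. Set
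\[
M_j^s=Q_j\sigma^s,\qquad r_j^s=Q|M_j^s|^2=Q^{(j)}R^s .
\]

The group $\prod_sO(N^s)$ acts on $\sigma$, and orthogonally on $g$ and each $z_j$, in a way that preserves every $X_j$. It therefore preserves $Q$. In particular $M_0^s=0$. Since $(M_j^s)_j$ is a martingale in the unit ball, we have $\vc r=(r_j^s)_{j<K,\,s\in\SSS}\in\QQ^\SSS$.

For fixed $\sigma$, the function $X_K$ is linear in the Gaussian variables, with bounded coefficients. This justifies all differentiations and integrations by parts below, and it makes $\Psi$ and $\vc r$ smooth functions of $\sqrt t$ and the $(v_j^s)^{1/2}$. By H\"older's inequality, each $X_j$ with $j<K$ is convex in the Gaussian variables. If $\partial$ is the derivative in a parameter, or in a Gaussian coordinate of level less than $j$, then
\begin{equation}\label{chain}
\partial X_{j-1}=Q_{j-1}\partial X_j,\qquad
\partial^2X_{j-1}=Q_{j-1}\big[\partial^2X_j+m_j(\partial X_j-\partial X_{j-1})^2\big].
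\end{equation}

\begin{lemma}\label{derivs}
For positive $t$ and $\vc v$, we have
\[
\frac{\partial\Psi}{\partial v_j^s}=\frac12T_j(r^s),\qquad
\frac{\partial\Psi}{\partial t}=\frac12\Big(\xi(\vc1)-\frac1K\sum_{j=1}^{K-1}Q^{(j)}\xi(\vc R)\Big).
\]
\end{lemma}

\begin{proof}
Both parameters enter $X_K$ through a term $a\,\zeta\cdot\varphi(\sigma)$, where $a$ is the square root of the parameter and $\zeta$ is a standard Gaussian vector belonging to some level $i$. By \eqref{chain}, $\nabla_\zeta X_j$ equals $aQ_j\varphi$ for $j\ge i$, and it vanishes for $j<i$. Integrating by parts against \eqref{density} gives
\[
\partial_a\Psi=Q[\zeta\cdot\varphi]=a\Big(Q|\varphi|^2-\frac1K\sum_{j=i}^{K-1}Q|Q_j\varphi|^2\Big).
\]
For $v_i^s$, take $\varphi(\sigma)=\sigma^s$. For $t$, we have $i=1$ and $\varphi(\sigma)\cdot\varphi(\tilde\sigma)=\xi(\vc R)$.
\end{proof}

\begin{prop}\label{conc}
Fix $s\in\SSS$ and $B>0$. If $v_j^s\ge B/(k\sqrt j)$ for $1\le j\le K-1$, then for any values of the other parameters,
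\[
\frac1K\sum_{j=0}^{K-1}Q^{(j)}(R^s-r_j^s)^2\le C\Big(\frac1k+\frac{k^2}{B}\Big).
\]
\end{prop}

For the rest of this section we drop the superscript $s$ from $M_j$, $r_j$, $v_j$, $z_j$ and $R$.

\subsection{Hessian estimates}
Let $\Delta_j=M_j-M_{j-1}$ and $\delta_j=Q|\Delta_j|^2=r_j-r_{j-1}$, so that $\sum_{j=1}^K\delta_j=1$. Define the matrices
\[
V_j=\sum_{i>j}Q_j[\Delta_i\Delta_i^\top],\qquad
\Gamma_j=\sum_{i>j}m_iQ_j[\Delta_i\Delta_i^\top],\qquad
\bar\Gamma_j=Q_{j-1}\Gamma_j,
\]
all of which vanish for $j=K$. Here $V_j$ is the covariance of $\sigma^s$ under $Q_j$. By \eqref{chain}, for $1\le j\le K-1$ we have
\begin{equation}\label{hess}
\nabla_{z_j}X_j=\sqrt{v_j}\,M_j,\qquad\nabla^2_{z_j}X_j=v_j\Gamma_j .
\end{equation}
Directly from the definitions, for $1\le j\le K$,
\begin{equation}\label{one_step}
\Gamma_{j-1}=\bar\Gamma_j+m_jQ_{j-1}[\Delta_j\Delta_j^\top],\qquad
V_{j-1}\preceq m_j^{-1}\bar\Gamma_j+Q_{j-1}[\Delta_j\Delta_j^\top].
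\end{equation}
We write $\|\cdot\|$ for the operator norm.

\begin{lemma}\label{hess_lemma}
Let $0\le i<j\le K-1$ and $\kappa=\min_{i<l\le j}m_lv_l$. Then
\[
\textup{(a)}\quad Q\|\bar\Gamma_j\|^2\le\frac{\delta_j}{v_j},\qquad\qquad
\textup{(b)}\quad\|Q_i\Gamma_j\|\le\frac2{\kappa(j-i+1)} .
\]
\end{lemma}

\begin{proof}
Let $\eta=z_l-m_l\sqrt{v_l}\,M_l$. By \eqref{hess}, integration by parts under $Q_{l-1}$ reads $Q_{l-1}[f\eta^\top]=Q_{l-1}[\nabla_{z_l}f]$. Taking $f=1$, $f=\eta$ and $f=M_l$, we find that $\eta$ is centered and
\[
Q_{l-1}[\eta\eta^\top]=I-m_lv_l\bar\Gamma_l,\qquad Q_{l-1}[\Delta_l\eta^\top]=\sqrt{v_l}\,\bar\Gamma_l .
\]
The first matrix lies between $0$ and $I$. In particular,
\begin{equation}\label{fisher}
\|\bar\Gamma_l\|\le1/(m_lv_l).
\end{equation}
For a unit vector $e$, the second identity gives $\sqrt{v_l}\,|\bar\Gamma_le|^2=Q_{l-1}[(e\cdot\Delta_l)(\eta\cdot\bar\Gamma_le)]$. By Cauchy--Schwarz,
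\begin{equation}\label{cramer}
v_l|\bar\Gamma_le|^2\le Q_{l-1}(e\cdot\Delta_l)^2 .
\end{equation}
Summing over an orthonormal basis proves (a).

For (b), let $\gamma_n=Q_i[e\cdot\Gamma_{i+n}e]$. We have $\gamma_1\le1/\kappa$ by \eqref{fisher}. By \eqref{one_step}, \eqref{cramer} and Jensen's inequality,
\[
\gamma_{n-1}\ge\gamma_n+\kappa\gamma_n^2\qquad\text{for }2\le n\le j-i .
\]
If $\gamma_n>2/(\kappa(n+1))$, then $\gamma_{n-1}>2(n+3)/(\kappa(n+1)^2)\ge2/(\kappa n)$. So $\gamma_n\le2/(\kappa(n+1))$ by induction.
\end{proof}

\subsection{Proof of Proposition \ref{conc}}
Given the shared variables, $R$ has mean $|M_j|^2$ under $Q^{(j)}$. Therefore
\begin{equation}\label{split}
Q^{(j)}(R-r_j)^2=Q^{(j)}(R-|M_j|^2)^2+\Var_Q|M_j|^2 .
\end{equation}
Step 1 bounds the first term. Steps 2 and 3 bound the second.

\medskip\noindent\emph{Step 1: thermal fluctuations.}
Write $R-|M_j|^2=(\sigma^s-M_j)\cdot\tilde\sigma^s+M_j\cdot(\tilde\sigma^s-M_j)$. The two summands are orthogonal, and each has second moment at most $Q\|V_j\|$. By \eqref{one_step}, Lemma \ref{hess_lemma}(a) and the hypothesis on $v_j$,
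\[
\frac1K\sum_{j=0}^{K-1}Q\|V_j\|\le\frac1K+\sum_{j=1}^{K-1}\frac1j\sqrt{\frac{\delta_j}{v_j}}
\le\frac1K+\sqrt{\frac kB}\sum_{j=1}^{K-1}\frac{\sqrt{\delta_j}}{j^{3/4}}
\le\frac1K+C\sqrt{\frac kB}.
\]
Since $2\sqrt{k/B}\le1/k+k^2/B$, this is of the required size.

\medskip\noindent\emph{Step 2: the Hessian in the direction of the mean.}
Let $a_j=Q[M_j\cdot\Gamma_jM_j]$. We claim that
\begin{equation}\label{sum_a}
\sum_{j=0}^{K-1}a_j\le C\Big(1+\frac{k^3}{B}\Big).
\end{equation}
With $i=\max\{j-k,0\}$, we have
\[
a_j\le2Q[M_i\cdot\Gamma_jM_i]+2Q\big[|M_j-M_i|^2\|\Gamma_j\|\big].
\]
The first term vanishes if $i=0$. Otherwise $j-i=k$, and $m_lv_l\ge B\sqrt i/k^3$ for all $l>i$. Lemma \ref{hess_lemma}(b) then bounds the first term by $4k^2/(B\sqrt i)$. These bounds sum to at most $8k^3/B$.

For the second term, \eqref{one_step} gives $\|\Gamma_j\|\le\|\bar\Gamma_{j+1}\|+Q_j|\Delta_{j+1}|^2$. Also $|M_j-M_i|\le2$, and $Q|M_j-M_i|^2=r_j-r_i$. Since every $v_l$ is at least $B/k^2$, Lemma \ref{hess_lemma}(a) and Cauchy--Schwarz yield
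\[
Q\big[|M_j-M_i|^2\|\Gamma_j\|\big]\le2k\sqrt{(r_j-r_i)\delta_{j+1}/B}+4\delta_{j+1}.
\]
The differences $r_j-r_i$ sum over $j$ to at most $k$. So the right-hand side sums to at most $2\sqrt{k^3/B}+4$, and \eqref{sum_a} follows.

\medskip\noindent\emph{Step 3: fluctuations of the mean.}
We use the Brascamp--Lieb inequality \cite[Thm.~4.1]{BL}: if $e^{-W}$ is a probability density on a Euclidean space, with $W$ smooth and $\nabla^2W$ positive definite, then every smooth bounded $f$ satisfies
\[
\Var f\le\E\big[\nabla f\cdot(\nabla^2W)^{-1}\nabla f\big].
\]
By \eqref{density}, the law of $\omega=(\omega_1,\dots,\omega_{K-1})$ under $Q(\,\cdot\mid\sigma)$ has this form, with
\[
\nabla^2W=I+\frac1K\sum_{j=1}^{K-1}\nabla^2X_j .
\]

Divide $\{0,\dots,K-1\}$ into $k$ blocks of $k$ consecutive integers. For a block $L$, let
\[
f_L(\omega)=\frac1k\sum_{j\in L}|M_j|^2 .
\]
This function is invariant under $\prod_sO(N^s)$, and the group is transitive on $\T_N$. Hence the conditional law of $f_L$ given $\sigma$ does not depend on $\sigma$. It follows that $\Var_Qf_L$ equals the conditional variance, and so
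\[
\Var_Qf_L\le Q\big[\nabla f_L\cdot(\nabla^2W)^{-1}\nabla f_L\big].
\]
For $j\ge1$, let $\theta_j$ be the vector whose $z_j$-component (in species $s$) is $M_j/\sqrt{v_j}$, and whose other components vanish. By \eqref{hess},
\[
\nabla|M_j|^2=2(\nabla^2X_j)\theta_j,\qquad\theta_j\cdot(\nabla^2X_j)\theta_j=M_j\cdot\Gamma_jM_j .
\]
The index $j=0$ contributes nothing. Each $\nabla^2X_j$ is nonnegative definite, so for any vector $y$, Cauchy--Schwarz gives
\[
(y\cdot\nabla f_L)^2\le\frac4{k^2}\sum_{j\in L}y\cdot(\nabla^2X_j)y\,\sum_{j\in L}M_j\cdot\Gamma_jM_j
\le4\,\big(y\cdot(\nabla^2W)y\big)\sum_{j\in L}M_j\cdot\Gamma_jM_j .
\]
Taking $y=(\nabla^2W)^{-1}\nabla f_L$, we conclude that $\Var_Qf_L\le4\sum_{j\in L}a_j$.

It remains to pass from blocks to single levels. For $i,j\in L$,
\[
Q(|M_j|^2-|M_i|^2)^2\le4Q|M_j-M_i|^2\le4(r_{\max L}-r_{\min L}).
\]
The same bound holds for $Q(|M_j|^2-f_L)^2$, by convexity. Therefore
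\[
\frac1K\sum_{j=0}^{K-1}\Var_Q|M_j|^2\le\frac1k\sum_L\Big(2\Var_Qf_L+8(r_{\max L}-r_{\min L})\Big)\le\frac8k\Big(1+\sum_{j=0}^{K-1}a_j\Big).
\]
Together with \eqref{sum_a}, \eqref{split} and Step 1, this proves the proposition.\qed

\section{Interpolation}\label{sec_interp}

At $t=0$ the species decouple in \eqref{recursion}, and so
\[
\Psi(0,\vc v)=\sum_{s\in\SSS}\psi_{N^s}(v^s),
\]
where $\psi_n(v)$ is the enriched free energy of a single sphere in $\R^n$ with no interaction. In this section we express $\E F_N$ in terms of these linear models.

\begin{prop}\label{interp}
There is a continuous map $\vc q\mapsto\vc v(\vc q)$ on $\QQ^\SSS$, with $v_j^s>0$ and $\|v^s\|_1\le2Nw^s$, such that for every $\vc q\in\QQ^\SSS$,
\[
\Big|\E F_N-\EE(\vc q)-\frac1N\sum_{s\in\SSS}\Big(\psi_{N^s}(v^s)-\frac12v^s\cdot T(q^s)\Big)\Big|\le\frac{C\Lambda}k .
\]
\end{prop}

\subsection{Adaptive interpolation: proof of Proposition \ref{interp}}
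Fix $\vc q\in\QQ^\SSS$. With $\vc r=\vc r(t,\vc v)$, define $u_0^s=0$ and
\[
u_j^s=\int_0^1\partial_s\xi\big((1-x)\vc q_j+x\vc r_j\big)\,\dd x,\qquad1\le j\le K-1 .
\]
This choice ensures that
\begin{equation}\label{mvt}
\sum_su_j^s(r_j^s-q_j^s)=\xi(\vc r_j)-\xi(\vc q_j).
\end{equation}
Since $\xi$ has nonnegative coefficients, we also have $0\le u_1^s\le\dots\le u_{K-1}^s\le w^s$.

Starting from $t=N$ and moving down to $t=0$, solve
\begin{equation}\label{ode}
\frac{\dd v_j^s}{\dd t}=-(u_j^s-u_{j-1}^s),\qquad v_j^s(N)=\frac{B^s}{k\sqrt j},\qquad\text{where }B^s=\frac{Nw^s}k .
\end{equation}
The right-hand side is bounded and continuous. On the open orthant it is locally Lipschitz in $(\vc v,\vc q)$, uniformly in $t$. Moreover, every $v_j^s$ grows as $t$ decreases. Hence there is a unique solution on $[0,N]$, and it depends continuously on $\vc q$. We define $\vc v(\vc q)$ to be its value at $t=0$. Since $\|v^s(N)\|_1\le2B^s\le Nw^s$, we have $\|v^s(0)\|_1\le2Nw^s$.

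Now consider
\[
\phi(t)=\Psi(t,\vc v(t))-t\EE(\vc q)-\frac12\sum_sv^s(t)\cdot T(q^s).
\]
By summation by parts and \eqref{mvt},
\[
\frac12\sum_{s}\sum_{j=1}^{K-1}(u_j^s-u_{j-1}^s)\big(T_j(r^s)-T_j(q^s)\big)
=-\frac1{2K}\sum_s\sum_{j=1}^{K-1}u_j^s(r_j^s-q_j^s)=\EE(\vc r)-\EE(\vc q).
\]
So Lemma \ref{derivs} gives
\[
\phi'(t)=\partial_t\Psi-\EE(\vc r)=-\frac1{2K}\sum_{j=1}^{K-1}Q^{(j)}\big[\xi(\vc R)-\xi(\vc r_j)\big].
\]
Expand $\xi$ about $\vc r_j$. The linear term has mean zero. On $[-1,1]^\SSS$, each second derivative of $\xi$ is bounded in absolute value by its value at $\vc1$. By \eqref{weights}, the remainder is thus at most $\frac12\sum_sw^s(R^s-r_j^s)^2$ in absolute value. Proposition \ref{conc} applies at every $t$ with $B=B^s$, and so
\[
|\phi'(t)|\le C\sum_sw^s\Big(\frac1k+\frac{k^3}{Nw^s}\Big)=C\Big(\frac\Lambda k+\frac{k^3|\SSS|}N\Big)\le\frac{C\Lambda}k,
\]
where the last step is \eqref{rho_k}.

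It remains to identify the endpoints. We have $\phi(0)=\sum_s(\psi_{N^s}(v^s)-\frac12v^s\cdot T(q^s))$ with $\vc v=\vc v(\vc q)$. At the other end, $\Psi(N,0)=K\log\E e^{NF_N/K}$. As a function of $g$, the quantity $NF_N$ is $\sqrt{N\xi(\vc1)}$-Lipschitz. Jensen's inequality and Gaussian concentration therefore give
\[
0\le\Psi(N,0)-N\E F_N\le N\xi(\vc1)/(2K).
\]
Finally, $0\le\partial\Psi/\partial v_j^s\le1/2$ and $\sum_s\|v^s(N)\|_1\le2N\Lambda/k$. Hence
\[
|\phi(N)-N\E F_N+N\EE(\vc q)|\le CN\Lambda/k .
\]
Integrating the bound on $\phi'$ completes the proof.\qed

\subsection{The linear model}\label{sec_linear}
We collect three facts for use in the next two sections. Fix $n$ and $v$, and let $Y=\sum_j\sqrt{v_j}\,z_j\in\R^n$. The number $\psi_n(v)$ results from applying \eqref{recursion} to
\[
X_{K-1}=\log\int e^{Y\cdot\sigma}\mu_n(\dd\sigma),
\]
where $\mu_n$ is the uniform measure on the unit sphere. The recursion is monotone and commutes with adding constants.

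First, the function
\begin{equation}\label{radial}
a\mapsto\int e^{aY\cdot\sigma}\mu_n(\dd\sigma)\quad\text{is non-decreasing on }[0,\infty),
\end{equation}
because it is even and convex.

Second, take $b_0>0$, define $b_j$ by \eqref{A_def}, and write $b=b_{K-1}$. In the \emph{Gaussian model} we replace $\sigma$ by a vector $x$ with law $\nu=\mathcal N(0,I/b)$. Then $X_{K-1}=|Y|^2/(2b)$. For $y\in\R^n$,
\[
\frac1{m_j}\log\E_j\exp\Big(\frac{m_j|y+\sqrt{v_j}z_j|^2}{2b_j}\Big)=\frac{|y|^2}{2b_{j-1}}+\frac n{2m_j}\log\frac{b_j}{b_{j-1}} .
\]
By iteration, the Gaussian model has
\begin{equation}\label{gauss_value}
X_0=A_n(v,b_0)-J_n(b).
\end{equation}

Third, by Stirling's formula, the density of a $\chi_n^2$ random variable at any $y>0$ is at least
\begin{equation}\label{chi}
c\sqrt n\,y^{-1}e^{-J_n(y)} .
\end{equation}

\section{Upper bound}\label{sec_upper}

In this section we prove the following.

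\begin{prop}\label{upper}
We have $\E F_N\le\BBB_*+C\Lambda/k$.
\end{prop}

The one missing ingredient is a bound on the linear model that holds for all fields.

\begin{lemma}\label{lin_upper}
If $q\in\QQ$ and $q_{K-1}\le1-1/K$, then for every $v\in[0,\infty)^{K-1}$,
\[
\psi_n(v)-\tfrac12v\cdot T(q)\le n\II(q)+\log\big(C(nK+\|v\|_1)\big).
\]
\end{lemma}

\begin{proof}
Take $b_0=n/D_0$. Since $1/K\le D_0\le1$, we have $n\le b\le nK+\|v\|_1$. Integrating \eqref{chi} over $[b,b+1]$, where $J_n'\le1/2$, we obtain
\[
\nu(|x|\ge1)=\P(\chi_n^2\ge b)\ge ce^{-J_n(b)}/b .
\]
By \eqref{radial},
\[
\int e^{Y\cdot x}\nu(\dd x)\ge\nu(|x|\ge1)\int e^{Y\cdot\sigma}\mu_n(\dd\sigma).
\]
Applying the recursion to both sides and using \eqref{gauss_value}, we get $\psi_n(v)\le A_n(v,b_0)+\log(Cb)$. Now apply Lemma \ref{duality}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\vc q$ be produced by Lemma \ref{discretize} from an arbitrary family of paths $\vc q'$. Combine Proposition \ref{interp} with Lemma \ref{lin_upper}, noting that $N^s\le Nw^s$. This gives
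\[
\E F_N\le\BBB(\vc q')+\frac{C\Lambda}k+\frac1N\sum_s\log(CKNw^s).
\]
Since $\log y\le y/k^3+3\log k$ for $y>0$, the last term is at most $C\Lambda/k+3\rho\log k$. By \eqref{rho_k}, this is at most $C\Lambda/k$. Take the infimum over $\vc q'$.
\end{proof}

\section{Lower bound}\label{sec_lower}

We now prove the matching inequality.

\begin{prop}\label{lower}
We have $\E F_N\ge\BBB_*-C\Lambda/k$.
\end{prop}

The first step is to find, for given fields, a path at which Lemma \ref{lin_upper} is nearly sharp.

\begin{lemma}\label{lin_lower}
There is a continuous map $\pi_n\colon[0,\infty)^{K-1}\to\QQ$ such that $q=\pi_n(v)$ satisfies $q_{K-1}<1$ and
\[
\psi_n(v)-\tfrac12v\cdot T(q)\ge n\II(q)-\frac{n+\|v\|_1}k-K\log(Ck).
\]
\end{lemma}

\begin{proof}
Choose $b_0$ to solve
\begin{equation}\label{b0}
\sum_{j=1}^{K-1}\frac{nv_j}{b_{j-1}b_j}+\frac n{b_{K-1}}=1 .
\end{equation}
The left-hand side is jointly continuous, and it decreases strictly from $\infty$ to $0$ as $b_0$ ranges over $(0,\infty)$. So the solution is unique and continuous in $v$. Define $q=\pi_n(v)$ by
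\[
q_j=\sum_{i=1}^j\frac{nv_i}{b_{i-1}b_i}.
\]
Then $1-q_{K-1}=n/b>0$ and $m_j(q_j-q_{j-1})=n/b_{j-1}-n/b_j$. Comparison with \eqref{D_rec} shows that $D_j=n/b_j$ for all $j$. By Lemma \ref{duality},
\begin{equation}\label{equality}
A_n(v,b_0)=n\II(q)+\tfrac12v\cdot T(q).
\end{equation}
From \eqref{b0} we also get $b\ge n$ and $b_0^2\le n\|v\|_1+nb_0$. Hence
\begin{equation}\label{b_bound}
0\le b-n\le\sqrt{n\|v\|_1}+\|v\|_1\le2(n+\|v\|_1).
\end{equation}

Let $Q$ be the measure \eqref{density} for the Gaussian model. Under $Q$, the coordinates of $x$ are i.i.d.\ centered Gaussians. To find their variance, note that $Q_jx=b_j^{-1}\sum_{i\le j}\sqrt{v_i}z_i$ for $j<K$, and that $z_j$ has covariance $(b_j/b_{j-1})I$ under $Q_{j-1}$. So the martingale $Q_jx$ has increments of variance $v_j/(b_{j-1}b_j)$ per coordinate, followed by a last increment of variance $1/b$. By \eqref{b0} these add up to $1/n$. Thus $n|x|^2$ is a $\chi_n^2$ variable under $Q$.

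Consider the annulus $\mathsf A=\{1-1/k\le|x|^2\le1\}$. The function $J_n$ is bounded by an absolute constant on $[n-\sqrt n/k,\,n]$. Integrating \eqref{chi} over this interval gives
\begin{equation}\label{QA}
Q(\mathsf A)\ge c/k .
\end{equation}
Under the reference measure, Chernoff's bound with parameter $(1-n/b)/2$ gives
\begin{equation}\label{nuA}
\log\nu(\mathsf A)\le\log\P\big(\chi_n^2\ge(1-1/k)b\big)\le-J_n(b)+\frac{b-n}{2k}.
\end{equation}

Let $\tilde X_j$ be the recursion for the Gaussian model restricted to $\mathsf A$; that is, $e^{\tilde X_K}=1_{\mathsf A}e^{X_K}$. The differences $\Theta_j=\tilde X_j-X_j$ satisfy $e^{m_j\Theta_{j-1}}=Q_{j-1}e^{m_j\Theta_j}$. Since $m_1\le m_j$, Jensen's inequality yields $e^{m_1\Theta_{j-1}}\ge Q_{j-1}e^{m_1\Theta_j}$. Iterating, we find
\[
\tilde X_0\ge X_0+K\log Q(\mathsf A).
\]
On the other hand, \eqref{radial} gives $\tilde X_0\le\psi_n(v)+\log\nu(\mathsf A)$. Combining these with \eqref{gauss_value}, \eqref{QA} and \eqref{nuA}, we arrive at
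\[
\psi_n(v)\ge A_n(v,b_0)-\frac{b-n}{2k}-K\log(Ck).
\]
The lemma now follows from \eqref{equality} and \eqref{b_bound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
With $\vc v(\vc q)$ from Proposition \ref{interp}, the map
\[
\vc q\mapsto\big(\pi_{N^s}(v^s(\vc q))\big)_{s\in\SSS}
\]
sends the compact convex set $\QQ^\SSS$ continuously into itself. By Brouwer's theorem it has a fixed point $\vc q$. Each $q^s$ is then a path, and Lemma \ref{lin_lower} applies to every pair $(v^s(\vc q),q^s)$. Since $N^s+\|v^s\|_1\le3Nw^s$, Proposition \ref{interp} gives
\[
\E F_N\ge\BBB(\vc q)-\frac{C\Lambda}k-\rho k^2\log(Ck).
\]
By \eqref{rho_k}, the last term is at most $C\Lambda/k$ in absolute value.
\end{proof}

\section{Conclusion of proofs for main results}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{upper} and \ref{lower}, and note that $\Lambda/k\le2\Lambda^{3/4}\rho^{1/4}$.
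\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_range}]
After the terms of degree greater than $P$ are deleted, $\Lambda$ is bounded uniformly in $N$. Apply Theorem \ref{main}, send $N\to\infty$, and then send $P\to\infty$ using \eqref{trunc}. This shows that $\E F_N-\BBB_*\to0$. Gaussian concentration gives $\P(|F_N-\E F_N|\ge x)\le2e^{-Nx^2/(2\xi(\vc1))}$, and Borel--Cantelli finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\SSS_0$ be the set of species of size at most $n_0$. Take no external field, and let
\[
\xi(\vc x)=a\sum_{s\in\SSS_0}\lambda^sx^s,\qquad a=(\Lambda_0-1)/\ell,
\]
so that $\Lambda=\Lambda_0$. Here $H_N(\sigma)=\sum_{s\in\SSS_0}\sqrt{aN^s}\,g_s\cdot\sigma^s$. Bounding $H_N$ by its maximum gives
\[
\E F_N\le\theta\ell\sqrt a,\qquad\text{where}\quad\theta=\max_{n\le n_0}\E\sqrt{\chi_n^2/n}<1 .
\]

Now let $q$ be any path, and set $d=D_q(0)=1-\int_0^1q$. Since $D_q\le d$, integrating over $[0,1-d]$ only shows that $2\II(q)\ge1/d-1+\log d$. For $\gamma\in(0,1)$ we have $\log d\ge\log\gamma+1-\gamma/d$. Therefore
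\[
\frac{ad}2+\II(q)\ge\frac12\Big(ad+\frac{1-\gamma}d+\log\gamma\Big)\ge\sqrt{(1-\gamma)a}+\frac12\log\gamma .
\]
So $\BBB_*$ is at least $\ell$ times the right-hand side. Choose $\gamma$ so that $\sqrt{1-\gamma}=(1+\theta)/2$. Using $\ell\le\sqrt\ell$, we obtain
\[
\BBB_*-\E F_N\ge\frac{\sqrt\ell}2\Big((1-\theta)\sqrt{\Lambda_0-1}-\log\frac1\gamma\Big).
\]
This is at least $\sqrt\ell$ once $\Lambda_0$ is large enough in terms of $n_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_fixed}]
For large $N$, hypotheses (H1) and (H2) imply that $\Lambda$ is bounded. They also imply that $\xi$ differs from its limit by $O(\|\vc\lambda-\vc\lambda_\infty\|_1)$, uniformly on $[0,1]^\SSS$. In computing either infimum, we need only consider $\vc q$ at which the functional is at most its value at $\vc q=0$. All terms of the functional are nonnegative, and the proportions are bounded below, so $\II(q^s)$ is bounded for such $\vc q$. Hence $\BBB_*-\BBB_\infty=O(\|\vc\lambda-\vc\lambda_\infty\|_1)$. Now apply Theorem \ref{main}.
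\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_gs}]
Give $\T_N$ the metric $d(\sigma,\tilde\sigma)=\max_s|\sigma^s-\tilde\sigma^s|$. For $\eta\le1$, it is covered by $(3/\eta)^N$ balls of radius $\eta$. By homogeneity, each such ball has measure at least $(\eta/3)^N$. Moreover,
\[
\E\big(H_N(\sigma)-H_N(\tilde\sigma)\big)^2\le2N\sum_s\partial_s\xi(\vc1)(1-R^s)\le N\Lambda\,d(\sigma,\tilde\sigma)^2 .
\]
Dudley's bound on the modulus of continuity \cite[Thm.~2.3.7]{GN} then gives
\[
\E\sup_{d(\sigma,\tilde\sigma)\le\eta}|H_N(\sigma)-H_N(\tilde\sigma)|\le CN\sqrt\Lambda\int_0^\eta\sqrt{\log(3/x)}\,\dd x .
\]
The external field varies by at most $N\sqrt\Lambda\,\eta$ over the same pairs.

Let $\beta\ge1$, and let $F_N(\beta)$ be the free energy of $\beta\bar H_N$. Write $G_N=N^{-1}\E\max\bar H_N$. Restricting the integral to the ball of radius $1/\beta$ about a maximizer, we find
\[
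0\le G_N-\E F_N(\beta)/\beta\le C\sqrt\Lambda\,\log(3\beta)/\beta .
\]
The strength of $\beta\bar H_N$ is at most $\beta^2\Lambda$. So Theorem \ref{main} yields
\begin{equation}\label{gs}
\Big|G_N-\frac{\BBB_*(\beta)}\beta\Big|\le C\Lambda\Big(\beta^{1/2}\rho^{1/4}+\frac{\log(3\beta)}\beta\Big).
\end{equation}
Multiplying all species sizes by a large integer, with $\xi$ and $h_s$ fixed, leaves $\BBB_*(\beta)$ unchanged and makes $\rho$ arbitrarily small. Applying \eqref{gs} at two values of $\beta$ then shows that $\BBB_*(\beta)/\beta$ is Cauchy, and that it lies within $C\Lambda\log(3\beta)/\beta$ of its limit $G$. Finally, take $\beta=\rho^{-1/6}$ in \eqref{gs}.
\end{proof}

\end{document}
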